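# Uniqueness of Chigogidze's resolution and its $\mathrm{UV}^{k-1}$-dividers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two $k$-dimensional Chigogidze's resolutions over the same Polish space are fiberwise homeomorphic. This solves a problem of Ageev, Cencelj and Repovš and strengthens their division theorem. Namely, Dranishnikov's resolution $d_k\colon\mu^k\to Q$ is a $\mathrm{UV}^{k-1}$-divider of *every* $k$-dimensional Chigogidze's resolution over $Q$, and such a divider exists over every Polish $\mathrm{ANE}(k)$-space. We also show that Dranishnikov's resolution itself is not unique for $k\ge1$.

## 1. Introduction

Two maps connect the universal spaces of dimension $k$ with the Hilbert cube $Q$. One is Dranishnikov's resolution $d_k\colon\mu^k\to Q$, defined on the Menger compactum [Dr]. The other is Chigogidze's resolution $c_k\colon\nu^k\to Q$, defined on the Nöbeling space [Ch]. Continuing [ARS], Ageev, Cencelj and Repovš proved that $d_k$ is a *$\mathrm{UV}^{k-1}$-divider* of $c_k$, that is, $c_k=d_k\circ i$ for a dense $\mathrm{UV}^{k-1}$-embedding $i$ [ACR, Theorem 1.1].

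In that theorem $c_k$ is one particular map, constructed together with $d_k$. In general, a *$k$-dimensional Chigogidze's resolution* over $B$ is any $k$-soft strongly $k$-universal map $c\colon X\to B$ with $X$ Polish and $\dim X\le k$. Problem 8.1 of [ACR] asks whether such a map onto $Q$ is unique. The cases $k=0$ and $k=\infty$ are recorded there as known [AGS], [Tor]. When $B$ is a point, uniqueness is the characterization of $\nu^k$ due to Ageev [Ag], Levin [Le] and Nagórko [Ng]. To our knowledge, the problem over $Q$ has remained open for all $1\le k<\infty$. We solve it over an arbitrary base.

**Theorem 1.1.** *Let $k\ge0$, and let $c\colon X\to B$ and $c'\colon X'\to B$ be $k$-dimensional Chigogidze's resolutions over a Polish space $B$. Then there is a homeomorphism $h\colon X\to X'$ with $c=c'\circ h$. It can be chosen to extend any given fiberwise homeomorphism between compact subsets of $X$ and $X'$.*

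This allows us to remove from the division theorem both the choice of the resolution and the choice of the base. The general definition of Dranishnikov's resolution is recalled in Section 7.

**Theorem 1.2.** *Over every Polish $\mathrm{ANE}(k)$-space $B$ there exists a $k$-dimensional Dranishnikov's resolution. Each such resolution is a $\mathrm{UV}^{k-1}$-divider of every $k$-dimensional Chigogidze's resolution over $B$. In particular, $d_k$ is a $\mathrm{UV}^{k-1}$-divider of every $k$-dimensional Chigogidze's resolution over $Q$.*

The proof of Theorem 1.1 also gives a fiberwise version of the near-homeomorphism theorem of Chigogidze and Nagórko [CN].

**Theorem 1.3.** *Let $X\to B$ and $X'\to B$ be locally $k$-soft strongly $k$-universal maps of Polish spaces with $\dim X,\dim X'\le k$. If a fiberwise map $X\to X'$ is $\mathrm{UV}^{k-1}$ on each fiber, then it is arbitrarily closely approximable by fiberwise homeomorphisms.*

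Uniqueness does not extend to the dividers. The next result, which is related to the nonhomogeneity of $d_k$ found in [ARS], answers Problem 8.2 of [ACR] in the negative.

**Theorem 1.4.** *For every $k\ge1$ there is a homeomorphism $\theta$ of $Q$ such that the Dranishnikov's resolutions $d_k$ and $\theta\circ d_k$ are not fiberwise homeomorphic.*

The key step is Theorem 5.1, which produces maps that are soft up to an arbitrarily small error. It is a fiberwise relative of the theorems of Bestvina [Be] and Bryant, Ferry and Mio [BFM] on improving highly connected maps to $\mathrm{UV}$-maps. We prove it by induction on the dimension, applying the inductive hypothesis to a homotopy. The homeomorphism is then obtained by the familiar approximate back-and-forth argument. The proof of Theorem 1.1 does not use the characterization of $\nu^k$.

## 2. Preliminaries

All spaces are Polish, except for the mapping cylinders in Sections 4 and 5. Maps are continuous, covers are open, polyhedra are compact, and $I=[0,1]$. A *sphere* or a *ball* in a space means a map of a sphere or a ball, and its diameter is that of the image.

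An inclusion $V\subset U$ is *$(n-1)$-aspherical* if every sphere of dimension $<n$ in $V$ bounds a ball in $U$. A map $f$ with dense image is $\mathrm{UV}^{n-1}$ if every neighborhood $U$ of a point of its target contains a neighborhood $V$ such that $f^{-1}(V)\subset f^{-1}(U)$ is $(n-1)$-aspherical.

Let $A$ be closed in $W$. A map $p\colon X\to B$ is *soft* (*locally soft*) with respect to $(W,A)$ if, for every $\psi\colon W\to B$, each lift of $\psi|_A$ extends to a lift of $\psi$ on $W$ (on a neighborhood of $A$). It is (*locally*) *$n$-soft* if this holds whenever $\dim W\le n$.

By Michael's theorem [Mi], $p$ is locally $n$-soft if and only if it is open and its fibers are equi-$\mathrm{LC}^{n-1}$. The last condition means that every neighborhood $U$ of a point of $X$ contains a neighborhood $V$ such that all inclusions $V\cap p^{-1}(b)\subset U\cap p^{-1}(b)$ are $(n-1)$-aspherical. The map is $n$-soft if and only if, in addition, its fibers are nonempty and $(n-1)$-connected.

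We fix a base $B$. A *space over $B$* is a space $X$ with a map $p\colon X\to B$. We write $U_b=U\cap p^{-1}(b)$ for $U\subset X$. **All maps between spaces over $B$ are understood to be fiberwise.** We call $X$ *$n$-regular* if $p$ is locally $n$-soft.

**Definition 2.1.** Let $A\subset X$ be closed. We call $X$ *$n$-universal off $A$* if, for every cover $\omega$ of $X$, every map $\varphi\colon W\to X$ with $\dim W\le n$ is $\omega$-close to a closed embedding $\varphi'$ with $p\varphi'=p\varphi$ and $\varphi'(W)\cap A=\emptyset$. For $A=\emptyset$ one says that $p$ is *strongly $n$-universal*.

If $p$ is strongly $n$-universal, then $X$ is $n$-universal off every compact set. Indeed, apply the definition to $W\times\mathbb N$; a compact set meets only finitely many of the embedded copies of $W$.

We use the filtered selection theorem of Shchepin and Brodsky in the following form ([SB]; see also [Gu] and [ACR, Theorem 2.2]).

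**Theorem 2.2.** *Let $\dim W\le n$, and let $F_0\subset\dots\subset F_n$ be lower semicontinuous mappings of $W$ into the nonempty closed subsets of a complete metric space. Suppose that their values form an equi-$\mathrm{LC}^{n-1}$ family and that all inclusions $F_i(w)\subset F_{i+1}(w)$ are $(n-1)$-aspherical. Then $F_n$ has a continuous selection.*

**Corollary 2.3.** *Let $Z\to W$ be locally $n$-soft, $\dim W\le n$, and let $O_0\subset\dots\subset O_n$ be open in $Z$. Suppose that all fibers $O_0(w)$ are nonempty and all inclusions $O_i(w)\subset O_{i+1}(w)$ are $(n-1)$-aspherical. Then every section $s\colon A\to O_0$ over a closed set extends to a section $W\to O_n$.*

*Proof.* Choose continuous functions $0\le\lambda_0\le\dots\le\lambda_n$ on $Z$ with $O_i=\{\lambda_i>0\}$. The set $\{(z,t): t\lambda_i(z)\ge1\}$ is closed in $Z\times\mathbb R$ and is homeomorphic over $W$ to $O_i\times[0,\infty)$. Let $F_i(w)$ be its fiber for $w\notin A$, and the single point $(s(w),1/\lambda_0(s(w)))$ for $w\in A$. Now apply Theorem 2.2. $\square$

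The following fact is known (compare [Ch] and [ACR, Proposition 4.4]). We include a proof of the form we need.

**Proposition 2.4.** *Let $X_0\leftarrow X_1\leftarrow\cdots$ be $n$-soft maps such that every map $W\to X_i$ with $\dim W\le n$ lifts to a closed embedding $W\to X_{i+1}$. Then the limit projection $X\to X_0$ is $n$-soft and strongly $n$-universal.*

*Proof.* Softness follows by lifting step by step. Let $\omega$ be a cover of $X$, and let $\varphi=(\varphi_i)\colon W\to X$ with $\dim W\le n$.

Let $U_i$ be the union of the open subsets of $X_i$ whose preimages in $X$ lie in members of $\omega$. Let $V_i$ consist of the points of $X_i$ whose image in some $X_l$, $l\le i$, is at distance $>1/(i+1)$ from $X_l\setminus U_l$. Then $V_i$ is open, $\overline{V_i}\subset U_i$, and every point of $X$ projects into some $V_i$. The closed sets $F_i=\varphi_i^{-1}(X_i\setminus U_i)$ decrease.

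Put $\varphi'_0=\varphi_0$. Given $\varphi'_i$ equal to $\varphi_i$ on $F_i$, the closed set $G_i=(\varphi_i')^{-1}(\overline{V_i})$ misses $F_i$. Choose a lift $\varphi'_{i+1}$ of $\varphi'_i$ which equals $\varphi_{i+1}$ on $F_i$ and is a closed embedding on $G_i$.

For the first $i$ with $w\notin F_i$ we have $\varphi'_i(w)=\varphi_i(w)\in U_i$. Hence $\varphi'=(\varphi'_i)$ is $\omega$-close to $\varphi$. If a sequence $\varphi'(w_l)$ converges, then $w_l$ eventually lies in one $G_i$, and so converges. Thus $\varphi'$ is a closed embedding. $\square$

Every space embeds in $Q$, so a restriction of $c_n$ gives an $n$-soft map onto it from a space of dimension $\le n$. Take such maps $X_{i+1}\to X_i\times\ell_2$ and apply Proposition 2.4. It follows that *an $n$-dimensional Chigogidze's resolution exists over every space.*

Next we make local connectedness uniform by a change of metric, as in [DM]. Let $X$ be $n$-regular. A complete admissible metric on $X$ is *$n$-tame* if every sphere of dimension $<n$ and diameter $<r\le1/2$ in a fiber bounds a ball of diameter $<32r$ in that fiber.

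A *scale* on $X$ is a sequence of covers $\omega_0,\omega_1,\dots$ with the following properties:

- their meshes tend to zero in some complete admissible metric;
- $\omega_{l+1}$ star-refines $\omega_l$;
- each $V\in\omega_{l+1}$ lies in some $U\in\omega_l$ for which all inclusions $V_b\subset U_b$ are $(n-1)$-aspherical.

A scale can be built term by term, with each new term as fine as we wish.

**Lemma 2.5.** *For every scale there is an $n$-tame metric in which the members of $\omega_l$ have diameter $\le8\cdot2^{-l}$, and every set of diameter $\le2^{-l}$ lies in a member of $\omega_l$.*

*Proof.* Let $U_0=X\times X$, and let $U_{l+1}$ be the relation of $\omega_l$-closeness. The metrization lemma [Ke, 6.12] gives a pseudometric $\varrho$ with $U_l\subset\{\varrho<2^{-l}\}\subset U_{l-1}$ for $l\ge1$. Then $16\varrho$ has the two stated properties, so it is an admissible complete metric.

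If $2^{-l-2}<r\le2^{-l-1}$, a sphere of diameter $<r$ in a fiber lies in a member of $\omega_{l+1}$. Hence it bounds, in that fiber, a ball of diameter $\le8\cdot2^{-l}<32r$. $\square$

In particular, an $n$-tame metric can be chosen so that all sets of diameter $\le1$ lie in members of a prescribed cover.

## 3. Basic properties of $\varepsilon$-soft maps

From now on $k$ is fixed, and the indices $j,m,n$ used for dimensions do not exceed $k$. We write $O(\varepsilon)$ for a quantity bounded by a constant multiple of $\varepsilon$, *where the constant depends only on $k$*. A positive number is *small* if it is below a bound depending only on $k$. Inequalities between maps are pointwise.

**Definition 3.1.** A map $h\colon S\to Y$ over $B$ is *$\varepsilon$-soft in dimension $n$* if the following holds for every $b\in B$ and every polyhedral pair $(P,P_0)$ with $\dim P\le n$. Given $\varphi\colon P_0\to S_b$ and $\psi\colon P\to Y_b$ with $h\varphi=\psi|_{P_0}$, there is an extension $\Phi\colon P\to S_b$ of $\varphi$ such that $h\Phi$ is $\varepsilon$-close to $\psi$. Here $\varepsilon$ may be a number or a cover of $Y$.

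It suffices to check this when $\dim P_0<n$, since $P$ may be replaced by the closure of $P\setminus P_0$.

**Lemma 3.2.** *Let $X$ and $Y$ be $n$-regular, let the metric of $X$ be $n$-tame, and let $\rho\colon Y\to X$ be $\varepsilon$-soft in dimension $n$, with $\varepsilon$ small. Let $\dim W\le n$, and let $\xi\colon W\to X$ be a fiberwise function, possibly discontinuous, such that every point has a neighborhood whose image has diameter $<\varepsilon$. Then every map $\varphi\colon A\to Y$ of a closed set $A\subset W$ with $\operatorname{dist}(\rho\varphi,\xi)<\varepsilon$ extends to a map $\Phi\colon W\to Y$ with $\operatorname{dist}(\rho\Phi,\xi)=O(\varepsilon)$.*

*Proof.* Let $N_w$ be open neighborhoods as in the hypothesis, and let $r_i=131^i\varepsilon$. In the fiber product $W\times_BY$ consider the open sets
$$O_i=\{(w,y): w\in N_{w'}\text{ and }\operatorname{dist}(\rho y,\xi w')<r_i\text{ for some }w'\in W\}.$$
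The fiber $O_i(w)$ contains all $y\in Y_{p(w)}$ with $\operatorname{dist}(\rho y,\xi w)<r_i$, and all its points satisfy $\operatorname{dist}(\rho y,\xi w)<r_i+\varepsilon$. It is nonempty by Definition 3.1, applied with $P$ a point and $P_0=\emptyset$.

The $\rho$-image of a sphere of dimension $<n$ in $O_i(w)$ has diameter $<4r_i$, so it bounds a ball of diameter $<128r_i$ in its fiber. An $\varepsilon$-approximate lift of this ball lies in $O_{i+1}(w)$. Now apply Corollary 2.3. $\square$

The case $\rho=\mathrm{id}$ gives the following.

**Corollary 3.3.** *Let $X$ be $n$-regular with an $n$-tame metric, let $P$ be a polyhedron, and let $\varepsilon$ be small.*

1. *If $\dim P\le n$ and $\psi\colon P\to X_b$, then every map $P_0\to X_b$ which is $\varepsilon$-close to $\psi|_{P_0}$ has an extension $P\to X_b$ which is $O(\varepsilon)$-close to $\psi$.*
2. *If $\dim P<n$, then two $\varepsilon$-close maps $P\to X_b$ are joined in $X_b$ by a homotopy with tracks of diameter $O(\varepsilon)$, stationary where the maps agree.*

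**Lemma 3.4.** *Let $h\colon S\to Y$ and $\psi\colon P\to Y_b$. Let $\varphi_t\colon P_0\to S_b$ be a homotopy with $\operatorname{dist}(h\varphi_t,\psi)<\varepsilon$ for all $t$. If $\varphi_1$ has an extension $\Phi\colon P\to S_b$ with $\operatorname{dist}(h\Phi,\psi)<\varepsilon$, then so does $\varphi_0$.*

*Proof.* There are retractions $P\times I\to(P_0\times I)\cup(P\times\{1\})$ which change the $P$-coordinate arbitrarily little. Compose the union of the homotopy and $\Phi$ with such a retraction, and restrict to $P\times\{0\}$. By compactness, the strict inequality persists. $\square$

## 4. Realization of mapping cylinders

In this section $j\ge1$, the space $S$ is $j$-regular and $j$-universal off a closed set $A$, the space $D$ is nonempty and $(j-1)$-regular, $\dim D\le j$, and $\chi\colon D\to S$ is a map. We show that $S$ can imitate the mapping cylinder of $\chi$. The cylinder coordinate will be the logarithm of the distance to a suitably embedded copy of $D$.

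**Lemma 4.1.** *Let $\omega$ and $\gamma$ be covers of $S$ and $D$, and let $R_0>0$. There exist a $j$-tame metric on $S$ in which sets of diameter $\le1$ lie in members of $\omega$, a closed embedding $e\colon D\to S$, and a number $0<R<R_0$ with the following properties. Here $E=e(D)$ and $\ell(x)=\operatorname{dist}(x,E)$.*

1. *$\operatorname{dist}(e,\chi)=O(R)$, and $\ell\ge R$ on $A$. If $\operatorname{dist}(ew,ew')\le R$, then $w$ and $w'$ are $\gamma$-close.*
2. *If $P$ is a polyhedron, $\dim P<j$, and $\varphi\colon P\to S_b$ satisfies $0<\ell\varphi\le2R$, then there is a map $w\colon P\to D_b$ with $\operatorname{dist}(ew,\varphi)=O(\ell\varphi)$.*
3. *If $P$ is a polyhedron, $\dim P\le j$ and $0<r\le R$, then every map $P\to S_b$ is $O(r)$-close to a map into $\{x\in S_b:\ell(x)\ge r\}$.*

*Proof.* Fix a complete metric on $D$ and a $j$-soft map $q\colon N\to S$ with $\dim N\le j$. Put $l_i=l_0+7i$ and $r_i=2^{-l_i}$, where $r_0<R_0$. We construct a scale $(\omega_l)$ on $S$, with $\omega_0$ refining $\omega$, together with maps $e_i\colon D\to S$, starting from $e_{-1}=\chi$.

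Suppose that $e_{i-1}$ and $\omega_0,\dots,\omega_{l_i}$ are chosen. Take a closed embedding $e_i\sqcup q_i\colon D\sqcup N\to S$ which misses $A$ and is $\omega_{l_i}$-close to $e_{i-1}\sqcup q$. Choose $\omega_{l_i+1}$ so fine that each of its members $V$ satisfies:

(a) $V$ does not meet both $e_i(D)$ and $q_i(N)\cup A$;

(b) $e_i^{-1}(V)$ has diameter $<2^{-i}$ and lies in a member of $\gamma$;

(c) if $V$ meets $e_i(D)$, then $V$ lies in some $U\in\omega_{l_i}$ such that $p(V)\subset p(e_i^{-1}U)$ and all inclusions $(e_i^{-1}V)_b\subset(e_i^{-1}U)_b$ are $(j-2)$-aspherical.

This is possible because $e_i$ is a closed embedding and $D$ is $(j-1)$-regular. Continue the scale up to the index $l_{i+1}$, and repeat.

Give $S$ the metric of Lemma 2.5. Since $\operatorname{dist}(e_i,e_{i-1})\le8r_i$, the limit $e=\lim e_i$ exists, and
$$\operatorname{dist}(e,e_i)<r_i/8,\qquad \operatorname{dist}(e,\chi)\le9r_0.$$
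If $F\subset S$ has diameter $\le r_i/4$, then $F\cup e_i(e^{-1}F)$ has diameter $\le r_i/2$, so it lies in a member of $\omega_{l_i+1}$. Hence (a)–(c) give:

(a′) $\ell\ge r_i/4$ on $q_i(N)\cup A$;

(b′) $e^{-1}(F)$ has diameter $<2^{-i}$ and lies in a member of $\gamma$, so $e$ is a closed embedding;

(c′) if $F$ meets $E$, then each $x\in F$ is within $9r_i$ of $E_{p(x)}$, and each sphere of dimension $<j-1$ in $F\cap E_b$ bounds a ball of diameter $\le9r_i$ in $E_b$.

Every positive $r\le r_0/4$ satisfies $r\le r_i/4<128r$ for some $i$. A map $P\to S_b$ with $\dim P\le j$ lifts to $N$, so it is $8r_i$-close to a map into $q_i(N)_b$. With (a′), this proves (3) for all $r\le r_0/4$.

Similarly, (c′) gives two facts for $r\le r_0/4$. If $\ell(x)<r$, then $\operatorname{dist}(x,E_{p(x)})=O(r)$. Spheres of dimension $<j-1$ and diameter $\le r$ in $E_b$ bound balls of diameter $O(r)$ in $E_b$.

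Put $R=r_0/L$, where $L\ge4$ depends only on $k$. Then (1) holds. To prove (2), triangulate $P$ so that $\operatorname{diam}\varphi(\sigma)<\min_\sigma\ell\varphi$ for every simplex $\sigma$. Then $\ell\varphi$ varies by at most a factor of $2$ on each simplex. Construct $w$ by induction over the skeleta, using the two facts above. All radii which occur are $O(R)$, with constants independent of $L$, so they are at most $r_0/4$ if $L$ is large enough. $\square$

Let $M=S\cup_\chi(D\times[0,\infty))$ be the mapping cylinder, in which $(w,0)$ is identified with $\chi(w)$. It carries the quotient topology. Let $\pi\colon M\to S$ be the natural retraction.

**Proposition 4.2.** *Let $j\le m$ and $\dim S\le m$, and let $Y$ be $m$-regular with an $m$-tame metric. Let $g\colon S\to Y$ and $G\colon D\times[0,\infty]\to Y$ satisfy $G(w,0)=g\chi(w)$. Suppose that the induced map $\bar G\colon M\to Y$ is $\varepsilon$-soft in dimension $j$, with $\varepsilon$ small. Then for every cover $\omega$ of $S$ there is a map $h\colon S\to Y$ such that:*

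1. *$h=g$ on $A$, and $h$ is $O(\varepsilon)$-soft in dimension $j$;*
2. *for every $x\in S$ there is $z\in M$ such that $\pi z$ is $\omega$-close to $x$ and $\operatorname{dist}(hx,\bar Gz)=O(\varepsilon)$.*

*Proof.* We may assume that $g$ maps the members of $\omega$ to sets of diameter $<\varepsilon$. Replacing $G(w,t)$ by $G(w,\kappa(w)t)$, for a sufficiently small continuous function $\kappa>0$, we may also assume that
$$\operatorname{dist}(G(w,t),G(w,t'))<\varepsilon\quad\text{if }|t-t'|\le1.\tag{4.1}$$
Since $[0,\infty]$ is compact, there is a cover $\gamma$ of $D$ such that
$$\operatorname{dist}(G(w,t),G(w',t))<\varepsilon\quad\text{for all }t\text{ and all }\gamma\text{-close }w,w'.\tag{4.2}$$
Apply Lemma 4.1 with $R_0$ so small that every distance $O(R)$ below is small.

For $z\in M$, let $t(z)$ be its cylinder coordinate, with $t=0$ on $S$, and let $r(z)=2^{-t(z)}R$. Put $\hat z=e(w)$ if $z=(w,t)$ with $t>0$, and $\hat z=z$ if $z\in S$. Note that $\operatorname{dist}(\hat z,\pi z)=O(R)$. For $\lambda\ge1$, call $x\in S$ a *$\lambda$-shadow* of $z$ if
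$$\operatorname{dist}(x,\hat z)<\lambda r(z)\quad\text{and}\quad\ell(x)>r(z)/\lambda.$$
We say simply *shadow* when $\lambda=O(1)$. For maps, these terms are understood pointwise.

*Step 1. If $x$ is a shadow of both $z$ and $z'$, then $\operatorname{dist}(\bar Gz,\bar Gz')=O(\varepsilon)$.*

Let $x$ be a $\lambda$-shadow of both points. Then $r(z)$ and $r(z')$ are within a factor $\lambda$ of $\min(R,\ell(x))$. Hence $|t(z)-t(z')|=O(1)$.

If both cylinder coordinates exceed $\log_2(2\lambda)$, then $z=(w,t)$ and $z'=(w',t')$ with $\operatorname{dist}(ew,ew')<R$. The claim follows from Lemma 4.1(1), (4.1) and (4.2).

Otherwise both coordinates are $O(1)$. By (4.1), $\bar Gz$ and $\bar Gz'$ are $O(\varepsilon)$-close to $g\pi z$ and $g\pi z'$. These two points are $\varepsilon$-close, because $\operatorname{dist}(\pi z,\pi z')=O(R)$.

*Step 2. Construction of $h$.*

If $\ell(x)\ge R$, put $z_x=x$. If $0<\ell(x)<R$, use Lemma 4.1(2) to choose $w_x\in D_{p(x)}$ with $\operatorname{dist}(ew_x,x)=O(\ell(x))$, and put $z_x=(w_x,\log_2(R/\ell(x)))$. In both cases $x$ is a shadow of $z_x$. Define a fiberwise function $\xi\colon S\to Y$ by
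$$\xi(x)=\bar G(z_x)\quad(x\notin E),\qquad \xi(ew)=G(w,\infty).$$

Being a $\lambda$-shadow is an open condition on $x$. By Step 1, every point outside $E$ therefore has a neighborhood on which $\xi$ oscillates by $O(\varepsilon)$. At the points of $E$ the function $\xi$ is continuous, since $e$ is an embedding. Moreover, $\xi=g$ on $A$.

Lemma 3.2 with $\rho=\mathrm{id}$ gives a map $h\colon S\to Y$ with $h=g$ on $A$ and $\operatorname{dist}(h,\xi)=O(\varepsilon)$. By Step 1,
$$\operatorname{dist}(hx,\bar Gz)=O(\varepsilon)\quad\text{whenever }x\text{ is a shadow of }z.\tag{4.3}$$
Assertion (2) holds with $z=z_x$ if $x\notin E$, and with $z=(w,t)$ for large $t$ if $x=ew$.

*Step 3. Every map $\varphi\colon P_0\to S_b\setminus E$ of a polyhedron of dimension $<j$ is a shadow of a map $\varphi^*\colon P_0\to M_b$.*

Choose a subpolyhedron $P_1\subset\{\ell\varphi<2R\}$ which is a neighborhood of $\{\ell\varphi\le R\}$. Let $P_2$ be the closure of $P_0\setminus P_1$. Take $w\colon P_1\to D_b$ from Lemma 4.1(2), and put
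$$\varphi^*=\bigl(w,\max\{0,\log_2(R/\ell\varphi)\}\bigr)\quad\text{on }P_1.$$
On $P_1\cap P_2$ this map equals $\chi w$, so it takes values in $S_b$ and is $O(R)$-close to $\varphi$. By Corollary 3.3(1), it extends to a map $P_2\to S_b$ which is $O(R)$-close to $\varphi$. The resulting map $\varphi^*$ is as required.

*Step 4. Let $\Phi^*\colon P\to M_b$ with $\dim P\le j$. Every shadow $P_0\to S_b$ of $\Phi^*|_{P_0}$ extends to a shadow $P\to S_b$ of $\Phi^*$.*

For $z\in M_b$, let $U(z,\lambda)$ be the set of its $\lambda$-shadows in $S_b$, and write $r=r(z)$. By Lemma 4.1(3), this set is nonempty for a suitable $\lambda=O(1)$.

We claim that for each $\lambda=O(1)$ there is $\lambda'=O(1)$ such that $U(z,\lambda)\subset U(z,\lambda')$ is $(j-1)$-aspherical. A sphere of dimension $<j$ in $U(z,\lambda)$ bounds a ball of diameter $O(r)$ in $S_b$. By Lemma 4.1(3), a displacement of size $O(r')$ moves this ball into $\{\ell\ge r'\}$. By Corollary 3.3(2), the old and new boundary spheres are joined by a homotopy with tracks of diameter $O(r')$. Take $r'$ to be a sufficiently small fixed fraction of $r$. Then the homotopy stays in $\{\ell>r/(2\lambda)\}$, and the claim follows.

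Triangulate $(P,P_0)$ so that, as $z$ ranges over the $\Phi^*$-image of any simplex, $t(z)$ varies by less than $1$ and $\hat z$ varies by $O(r(z))$. Such a triangulation exists for the following reason. Where $t\ge1$, the point $\hat z$ depends continuously on $z$. Where $t\le2$, it is $O(R)$-close to the continuous map $\pi$, while $r\ge R/4$.

Thus a shadow of one point of the image of a simplex is a shadow of every such point. The required extension is now constructed by induction over the skeleta, using the claim. There are at most $k+1$ stages, so the constants remain $O(1)$.

*Step 5. Softness of $h$.*

Let $\varphi\colon P_0\to S_b$ and $\psi\colon P\to Y_b$ be as in Definition 3.1, with $\dim P\le j$ and $\dim P_0<j$. By Lemma 4.1(3) and Corollary 3.3(2), an arbitrarily small homotopy in $S_b$ joins $\varphi$ to a map $\varphi'$ missing $E$. We take it so small that its $h$-tracks have diameter $<\varepsilon$.

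By Step 3, $\varphi'$ is a shadow of some $\varphi^*\colon P_0\to M_b$. By (4.3) and Corollary 3.3(1), $\bar G\varphi^*$ extends to a map $P\to Y_b$ which is $O(\varepsilon)$-close to $\psi$. Since $\bar G$ is $\varepsilon$-soft, $\varphi^*$ has an extension $\Phi^*\colon P\to M_b$ with $\operatorname{dist}(\bar G\Phi^*,\psi)=O(\varepsilon)$.

By Step 4, $\varphi'$ extends to a shadow $\Phi$ of $\Phi^*$. Then $\operatorname{dist}(h\Phi,\psi)=O(\varepsilon)$ by (4.3). Lemma 3.4 completes the proof. $\square$

## 5. Construction of arbitrarily soft maps

In the next theorem the space $X$ only measures distances. The essential point is that the bound $O(\alpha)$ does not depend on $\delta$.

**Theorem 5.1.** *Let $0\le j\le m\le k$, let $X$ be $k$-regular with a $k$-tame metric, and let $\alpha$ be small. Suppose that:*

1. *$S$ is $j$-regular and $j$-universal off a closed set $A$, $\dim S\le m$, and $\rho_S\colon S\to X$ is $\alpha$-soft in dimension $j$;*
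2. *$Y$ is $m$-regular, and $\rho_Y\colon Y\to X$ is $\alpha$-soft in dimension $m$;*
3. *$a\colon A\to Y$ satisfies $\operatorname{dist}(\rho_Ya,\rho_S)<\alpha$.*

*Then for every cover $\delta$ of $Y$, the map $a$ extends to a map $h\colon S\to Y$ which is $\delta$-soft in dimension $j$ and satisfies $\operatorname{dist}(\rho_Yh,\rho_S)=O(\alpha)$.*

*Proof.* We may assume that the spaces are nonempty, and we argue by induction on $j$. Give $Y$ an $m$-tame metric in which sets of diameter $\le1$ lie in members of $\delta$ and have $\rho_Y$-images of diameter $<\alpha$. Fix a small $\varepsilon>0$.

*Step 1. A first approximation.*

Take a $j$-soft map $\kappa\colon K\to Y$ with $\dim K\le j$. By Lemma 3.2, there is a map $K\to S$ whose composition with $\rho_S$ is $O(\alpha)$-close to $\rho_Y\kappa$. Approximating it by a closed embedding which misses $A$, we may regard $K$ as a closed subset of $S$ with
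$$K\cap A=\emptyset,\qquad\operatorname{dist}(\rho_S|_K,\rho_Y\kappa)=O(\alpha).$$
Since $\dim S\le m$, Lemma 3.2 extends $\kappa\cup a$ to a map $g\colon S\to Y$ with
$$\operatorname{dist}(\rho_Yg,\rho_S)=O(\alpha).\tag{5.1}$$
The map $g$ is onto on each fiber. If $j=0$, we take $h=g$. From now on $j\ge1$.

*Step 2. A soft homotopy issuing from $K$.*

Give $S$ a $j$-tame metric in which sets of diameter $\le1$ have $g$-images of diameter $<\varepsilon$, and fix a small $\eta>0$. Let $\beta_0\colon C\to K$ be a $(j-1)$-dimensional Chigogidze's resolution.

The space $C\times I$ is $(j-1)$-regular and has dimension $\le j$. It is also $(j-1)$-universal off $C\times\{0\}$. Indeed, given $(\varphi_1,\varphi_2)\colon W\to C\times I$, approximate $\varphi_1$ by a closed embedding $\varphi_1'$, and replace $\varphi_2$ by $\max(\varphi_2,\theta\varphi'_1)$ for a sufficiently small continuous function $\theta>0$ on $C$.

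The map $(u,t)\mapsto\rho_Y\kappa\beta_0(u)$ is $\alpha$-soft in dimension $j-1$, being a $(j-1)$-soft map followed by $\rho_Y$. We can therefore apply the inductive hypothesis with $(j-1,j)$ in place of $(j,m)$ and $O(\alpha)$ in place of $\alpha$. The source is $C\times I$, the target is $S$, and the prescribed map on $C\times\{0\}$ is $\beta_0$. We obtain a homotopy $\beta\colon C\times I\to S$ such that:

(a) $\beta(u,0)=\beta_0(u)\in K$;

(b) the tracks of $\rho_S\beta$ have diameter $O(\alpha)$;

(c) $\beta$, as a map of $C\times I$, is $\eta$-soft in dimension $j-1$.

*Step 3. A mapping cylinder.*

Since $\kappa$ is $j$-soft and $\dim(C\times I)\le j$, there is a map $\beta'\colon C\times I\to K$ with $\kappa\beta'=g\beta$ and $\beta'(u,0)=\beta_0(u)$. Put $D=C\times[-1,1]$, and define $\chi\colon D\to S$ and $G\colon D\times[0,\infty]\to Y$ by
$$\chi(u,\tau)=\begin{cases}\beta(u,\tau),&\tau\ge0,\\ \beta'(u,-\tau),&\tau\le0,\end{cases}\qquad G(u,\tau,t)=g\beta\bigl(u,\min(1,|\tau|+t)\bigr).$$
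Then $D$ is $(j-1)$-regular, $\dim D\le j$, and $G(u,\tau,0)=g\chi(u,\tau)$. Form $M$, $\pi$ and $\bar G$ as in Section 4. By (b) and (5.1),
$$\operatorname{dist}(\rho_Y\bar G,\rho_S\pi)=O(\alpha).\tag{5.2}$$

To each triple $(u,\tau,t)\in D\times[0,\infty)$ we assign a *standard path*. Put $s=\min(1,|\tau|+t)$. During the first half of the time, decrease $t$ linearly to $s-|\tau|$. During the second half, move $\tau$ linearly to $-s$, keeping $|\tau|+t=s$.

The standard path depends continuously on the triple, and $G$ is constant along it. In $M$ it ends at the point $\beta'(u,s)\in K$. If $t=0$ and $\tau\le0$, the path is constant.

*Step 4. The map $\bar G$ is $O(\varepsilon)$-soft in dimension $j$.*

Let $\varphi\colon P_0\to M_b$ and $\psi\colon P\to Y_b$ be as in Definition 3.1, with $\dim P\le j$ and $\dim P_0<j$. We deform $\varphi$ into $K_b$ by three homotopies.

First, decrease the cylinder coordinate from $t$ to $\max(0,t-t_0)$. Here $t_0>0$ is chosen so that the $\bar G$-tracks on $P_0$ have diameter $<\varepsilon$. Let $P_1$ be a subpolyhedral neighborhood of the set where the original coordinate is $\ge t_0$, contained in the set where it is positive. Let $P_2$ be the closure of $P_0\setminus P_1$. The deformed map, still denoted by $\varphi$, sends $P_2$ into $S_b$. On $P_1$ it is given by a map $(u,\tau,t)\colon P_1\to D_b\times[0,\infty)$, with $t=0$ on $P_{12}=P_1\cap P_2$.

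We now lift $\varphi|_{P_{12}}$ through $\beta$. On the closed set $\{\tau\le0\}\subset P_{12}$, the map $\varphi=\chi(u,\tau)$ takes values in $K$. Since $\beta_0$ is $(j-1)$-soft, it has there a lift $u'$ to $C$ which equals $u$ on $\{\tau=0\}$. Define $v\colon P_{12}\to(C\times I)_b$ by
$$v=(u,\tau)\ \text{ where }\tau\ge0,\qquad v=(u',0)\ \text{ where }\tau\le0.$$
Then $\beta v=\varphi$ on $P_{12}$. By (c), $v$ extends over $P_2$ so that $\beta v$ is $\eta$-close to $\varphi$.

Second, use Corollary 3.3(2) to deform $\varphi|_{P_2}$ to $\beta v$ in $S_b$, keeping $P_{12}$ fixed. The tracks have diameter $O(\eta)<1$, so their $g$-images have diameter $<\varepsilon$.

Third, follow the standard paths of $(u,\tau,t)$ on $P_1$, and those of $(v,0)$ on $P_2$. These prescriptions agree on $P_{12}$. Where $\tau\ge0$, the two triples coincide. Where $\tau\le0$, both paths are constant at the point $\chi(u,\tau)=\beta_0(u')$ of $M$. So we obtain a homotopy in $M_b$ along which $\bar G$ does not change.

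The final map $\varphi_1\colon P_0\to K_b$ satisfies $\operatorname{dist}(\kappa\varphi_1,\psi)=O(\varepsilon)$. By Corollary 3.3(1), $\kappa\varphi_1$ extends to a map $P\to Y_b$ which is $O(\varepsilon)$-close to $\psi$. As $\kappa$ is $j$-soft, this extension lifts to an extension $P\to K_b\subset M_b$ of $\varphi_1$. Lemma 3.4 finishes this step.

*Step 5. Conclusion.*

Apply Proposition 4.2 with a cover $\omega$ of $S$ whose members have $\rho_S$-images of diameter $<\alpha$. The resulting map $h$ extends $a$ and is $O(\varepsilon)$-soft in dimension $j$. Since $\varepsilon$ is small, $h$ is $\delta$-soft. Proposition 4.2(2), the choice of the metric on $Y$, and (5.2) give $\operatorname{dist}(\rho_Yh,\rho_S)=O(\alpha)$. $\square$

## 6. Proof of Theorems 1.1 and 1.3

In this section $\delta$-softness always refers to dimension $k$.

**Theorem 6.1.** *Let $X$ and $X'$ be $k$-regular spaces of dimension $\le k$ which are $k$-universal off closed sets $A$ and $A'$, respectively. For every cover $\omega$ of $X'$ there is a cover $\delta$ of $X'$ with the following property. Every $\delta$-soft map $f\colon X\to X'$ which takes $A$ homeomorphically onto $A'$ is $\omega$-close to a fiberwise homeomorphism equal to $f$ on $A$.*

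*Proof.* Put $(T_n,A_n)=(X',A')$ for odd $n$, and $(T_n,A_n)=(X,A)$ for even $n$. For each cover $\gamma$ of $T_n$ there is a cover $\gamma^*$ of $T_n$ with the following property.

$(*)$ Let $f\colon T_{n+1}\to T_n$ be $\gamma^*$-soft and take $A_{n+1}$ homeomorphically onto $A_n$. Then for every cover $\delta'$ of $T_{n+1}$ there is a $\delta'$-soft map $f'\colon T_n\to T_{n+1}$ such that $ff'$ is $\gamma$-close to the identity and $f'|_{A_n}=(f|_{A_{n+1}})^{-1}$.

To see this, give $T_n$ a $k$-tame metric in which sets of diameter $\le1$ lie in members of $\gamma$. Let $\gamma^*$ have mesh less than a small $\alpha$. Apply Theorem 5.1 with $j=m=k$, with $T_n$ as both the source and the measuring space, and with $\rho_S=\mathrm{id}$, $\rho_Y=f$.

Now fix complete metrics on $X$ and $X'$ such that subsets of $X'$ of diameter $\le1$ lie in members of $\omega$. Let $\gamma_1$ be a cover of $T_1$ of mesh $<1/4$, and put $\delta=\gamma_1^*$ and $f_1=f$.

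Suppose that $f_n\colon T_{n+1}\to T_n$ is $\gamma_n^*$-soft. Choose a cover $\gamma_{n+1}$ of $T_{n+1}$ whose members and their $f_n$-images have diameter $<2^{-n-2}$. By $(*)$, there is a $\gamma_{n+1}^*$-soft map $f_{n+1}\colon T_n\to T_{n+1}$, inverse to $f_n$ on $A_n$, such that $f_nf_{n+1}$ is $\gamma_n$-close to the identity. Then
$$\operatorname{dist}(f_n,f_{n+2})\le\operatorname{dist}(f_n,f_nf_{n+1}f_{n+2})+\operatorname{dist}(f_nf_{n+1}f_{n+2},f_{n+2})<2^{-n-2}+2^{-n-1}.$$

Hence the maps with odd indices converge uniformly to a fiberwise map $h\colon X\to X'$, with $\operatorname{dist}(h,f)\le1/2$ and $h=f$ on $A$. The maps with even indices converge uniformly to a fiberwise map $h'\colon X'\to X$. By uniform convergence, $hh'(x)=\lim f_{2n-1}f_{2n}(x)=x$ for every $x\in X'$. Likewise $h'h=\mathrm{id}$. $\square$

*Proof of Theorem 1.1.* Let $a\colon A\to A'$ be a fiberwise homeomorphism between compact, possibly empty, subsets of $X$ and $X'$. These spaces are $k$-universal off $A$ and $A'$. Take $\delta$ from Theorem 6.1.

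Regard $B$ as a space over itself. Its fibers are points, so any complete admissible metric on it is $k$-tame. The maps $c$ and $c'$ are $\alpha$-soft for every $\alpha$. Apply Theorem 5.1 with $j=m=k$, measuring space $B$, $\rho_S=c$ and $\rho_Y=c'$. It extends $a$ to a $\delta$-soft map $X\to X'$. Theorem 6.1 now gives the required homeomorphism. $\square$

*Proof of Theorem 1.3.* A map which is $\mathrm{UV}^{k-1}$ on each fiber is $\delta$-soft for every cover $\delta$. This follows by the usual induction over skeleta, carried out in one fiber at a time (see [ACR, Proposition 2.4]). Apply Theorem 6.1 with $A=A'=\emptyset$. $\square$

## 7. Dividers. Proof of Theorems 1.2 and 1.4

Following [ACR, Section 8], a *$k$-dimensional Dranishnikov's resolution* over an $\mathrm{ANE}(k)$-space $B$ is a proper map $d\colon Y\to B$, with $Y\in\mathrm{ANE}(k)$ and $\dim Y\le k$, such that:

- $d$ is $k$-conservatively soft;
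- $d$ is strongly $k$-universal with respect to compacta;
- $d$ is a $\mathrm{UV}^{k-1}$-divider of some $k$-dimensional Chigogidze's resolution over $B$.

Conservative softness is softness with respect to a certain class of pairs [ARS]. It is therefore preserved by pullbacks, compositions and limits of inverse sequences. We use the following known facts ([Dr], [ARS], [ACR, Theorem 1.1 and Section 8]).

(D1) The map $d_k$ is a Dranishnikov's resolution over $Q$. It divides $c_k=d_k|_{\nu^k}$, where $\nu^k\subset\mu^k$.

(D2) Under a proper $k$-conservatively soft map, preimages of $\mathrm{AE}(k)$-spaces are $\mathrm{AE}(k)$-spaces.

(D3) For $k\ge1$, the map $d_k$ is open but not $k$-soft.

*Proof of Theorem 1.2.* If $d\circ i$ is a Chigogidze's resolution, then by Theorem 1.1 every other one over $B$ has the form $d\circ i\circ h$ with $h$ a homeomorphism. So only the existence assertion needs proof.

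Call a subset of a space *$k$-dense* if every map of $I^k$ into the space is approximable by maps into the subset. By (D1), $\nu^k$ is $k$-dense in $\mu^k$. Embed $B$ in $Q=I^\infty$, and let $\pi_N\colon Q\to I^N$ be the projection. On $Q\times(\mu^k)^\infty$ and its finite subproducts use the metric $\sum_{l\ge0}2^{-l}\operatorname{dist}_l$, where all $\operatorname{dist}_l\le1$.

We construct compacta $T_n\subset Q\times(\mu^k)^n$ and $k$-dense $G_\delta$-subsets $X_n\subset Y_n$, where $Y_n$ is the part of $T_n$ lying over $B$. Start with $T_0=Q$ and $X_0=Y_0=B$.

Given $T_n$, choose a map $\iota\colon T_n\to[1/3,2/3]^N$ and $0<\varepsilon_0<1/3$ such that $\|\iota t-\iota t'\|_\infty\le2\varepsilon_0$ implies $\operatorname{dist}(t,t')<2^{-n}$. For $(t,x)\in T_n\times\mu^k$ put
$$\Delta(t,x)=\|\iota t-\pi_Nd_k(x)\|_\infty.$$
Consider the function $\varphi\mapsto\max\Delta\varphi$ on the separable space of maps $I^k\to Y_n\times\mu^k$. It takes only countably many values at its local minima, since each such value is its infimum on a member of a countable base. Choose $0<\varepsilon<\varepsilon_0$ different from all these values, and put
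$$T_{n+1}=\{\Delta\le\varepsilon\},\qquad X_{n+1}=(X_n\times\nu^k)\cap\{\Delta<\varepsilon\}.$$
By the choice of $\varepsilon$, every map $I^k\to Y_{n+1}$ is approximable by maps into $(Y_n\times\mu^k)\cap\{\Delta<\varepsilon\}$. Approximating both coordinates, we see that $X_{n+1}$ is $k$-dense in $Y_{n+1}$.

The set $\{(t,y)\in T_n\times Q:\|\iota t-\pi_Ny\|_\infty\le\varepsilon\}$ is a trivial bundle over $T_n$ with convex fiber. The projection $T_{n+1}\to T_n$ is a pullback of $d_k$ followed by the projection of this bundle. Hence it is $k$-conservatively soft. In the same way, $X_{n+1}\to X_n$ is $k$-soft.

If $\dim W\le k$ and $\varphi\colon W\to Y_n$, then $(\iota\varphi,0,0,\dots)\colon W\to Q$ lifts through $c_k$ to a closed embedding into $\nu^k$. This yields a lift of $\varphi$ which is a closed embedding into $Y_{n+1}$, and into $X_{n+1}$ if $\varphi(W)\subset X_n$.

Let $X\subset Y\subset T$ be the inverse limits. The $(n+1)$-st $\mu^k$-coordinate is a map $T\to\mu^k$ whose fibers have diameter $<2^{1-n}$. Therefore $\dim T\le k$. The projection $d\colon Y\to B$ is proper and $k$-conservatively soft. It is strongly $k$-universal for compacta: keep the projection of a given map to $Y_n$, for large $n$, and lift it by successive embeddings.

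By Proposition 2.4, $d|_X$ is a Chigogidze's resolution, so $X\in\mathrm{ANE}(k)$. Moreover, $X$ is $k$-dense in $Y$, because $X_n$ is $k$-dense in $Y_n$ and $X\to X_n$ is $k$-soft.

Next, $Y$ is $\mathrm{LC}^{k-1}$. Let $\sigma_n\colon S^i\to Y$, $i<k$, be spheres converging to a point $y$. Let $Z$ be a null sequence of $(i+1)$-balls joined at their common center $v$; this is a compact absolute retract. Since $B\in\mathrm{ANE}(k)$, after discarding finitely many spheres there is a map $Z\to B$ which sends $v$ to $d(y)$ and equals $d\sigma_n$ on the $n$-th boundary sphere. By (D2), the pullback of $Y$ over $Z$ is an $\mathrm{AE}(k)$-space. The spheres $\sigma_n$ define spheres in this pullback converging to $(v,y)$. So they bound balls converging to $(v,y)$, and we project these balls to $Y$.

Finally, let $V\subset U$ be an $(k-1)$-aspherical inclusion of open subsets of $Y$. A sphere of dimension $<k$ in $V\cap X$ bounds a ball in $U$, which we approximate by a ball in $U\cap X$. Since $X$ is $\mathrm{LC}^{k-1}$, the new boundary is homotopic to the original sphere in $U\cap X$ if the approximation is close enough. Thus $X\subset Y$ is a $\mathrm{UV}^{k-1}$-embedding. $\square$

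*Proof of Theorem 1.4.* By (D2), each fiber of $d_k$ is an $\mathrm{AE}(k)$-compactum. Consider sequences of distinct points $y_n\in Q$ converging to a point different from all of them. Call such a sequence *good* if for every $\varepsilon>0$ there is $\eta>0$ such that, in each fiber $d_k^{-1}(y_n)$, spheres of dimension $<k$ and diameter $<\eta$ bound balls of diameter $<\varepsilon$. Otherwise call it *bad*.

There is a bad sequence. By (D3) and Michael's theorem, the fibers are not equi-$\mathrm{LC}^{k-1}$. So there are spheres of dimension $<k$ in fibers $d_k^{-1}(y_n)$, with diameters tending to zero, which bound no balls of diameter less than a fixed $\varepsilon$ in their fibers. Each fiber is uniformly $\mathrm{LC}^{k-1}$, so it occurs only finitely often. A suitable subsequence of $(y_n)$ is bad.

There is also a good sequence. For each $y\in Q$ choose $m_y\in\mathbb N^{\mathbb N}$ such that spheres of dimension $<k$ and diameter $<1/m_y(i)$ in $d_k^{-1}(y)$ bound balls of diameter $<1/i$ there. The uncountable set $\{(y,m_y):y\in Q\}\subset Q\times\mathbb N^{\mathbb N}$ has a nonisolated point. Hence there are distinct points $y_n\ne y$ with $y_n\to y$ and $m_{y_n}\to m_y$. For each $i$ the numbers $m_{y_n}(i)$ are bounded, so this sequence is good.

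Countable compacta are $Z$-sets in $Q$. By the $Z$-set unknotting theorem [vM], some homeomorphism $\theta$ of $Q$ carries the bad sequence onto the good one. If $\theta d_k=d_kh$ for a homeomorphism $h$ of $\mu^k$, then $h$ carries the fibers over the bad sequence onto the fibers over the good one. This is impossible, since $h$ and $h^{-1}$ are uniformly continuous. $\square$

## 8. Epilogue

We close with two consequences and two questions which our arguments leave open.

*Homogeneity of Chigogidze's resolution.* Let $c\colon X\to B$ be a Chigogidze's resolution, let $\theta$ be a homeomorphism of $B$, and suppose that $\theta c(x)=c(x')$. Applying Theorem 1.1 to $\theta c$ and $c$, we obtain a homeomorphism $h$ of $X$ with $ch=\theta c$ and $h(x)=x'$. Thus every homeomorphism of $Q$ lifts through $c_k$, whereas by Theorem 1.4 some do not lift through $d_k$ when $k\ge1$.

*Characterization of the Nöbeling space.* When $B$ is a point, Sections 2–6 give a proof of the theorem of Ageev, Levin and Nagórko which uses neither partitions nor a preliminary unknotting theorem.

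*Equivalence of Dranishnikov's resolutions.* Theorem 1.4 concerns homeomorphisms over the identity of $Q$, which is the equivalence used in [ACR]. It does not decide the following weaker question.

**Problem 8.1.** *Given Dranishnikov's resolutions $d,d'\colon\mu^k\to Q$, must there be homeomorphisms $h$ of $\mu^k$ and $\theta$ of $Q$ with $d'h=\theta d$?*

*Locally soft maps.* Theorem 1.3 suggests a homotopy classification, which is known when $B$ is a point [Ng].

**Problem 8.2.** *Let $X$ and $X'$ be as in Theorem 1.3. Suppose that a fiberwise map $X\to X'$ induces, on each fiber, a bijection of path components and isomorphisms of the homotopy groups of dimension less than $k$. Are $X$ and $X'$ fiberwise homeomorphic?*

## References

[ACR] S. M. Ageev, M. Cencelj and D. Repovš, *Preserving Z-sets by Dranishnikov's resolution*, Topology Appl. **156** (2009), 2175–2188. Statement numbers refer to arXiv:0803.4126.

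[Ag] S. M. Ageev, *Axiomatic method of partitions in the theory of Nöbeling spaces, I–III*, Sb. Math. **198** (2007).

[AGS] S. M. Ageev, G. Gruzdev and Z. Silaeva, *Characterization of 0-dimensional Chigogidze's resolution*, Vestnik BGU (in Russian); cited after [ACR].

[ARS] S. M. Ageev, D. Repovš and E. V. Shchepin, *On the softness of the Dranishnikov resolution*, Proc. Steklov Inst. Math. **212** (1996), 3–27.

[Be] M. Bestvina, *Characterizing k-dimensional universal Menger compacta*, Mem. Amer. Math. Soc. **71** (1988), no. 380.

[BFM] J. Bryant, S. Ferry and W. Mio, *$UV^k$-mappings on homology manifolds*, Algebr. Geom. Topol. **13** (2013).

[Ch] A. Ch. Chigogidze, *n-soft mappings of n-dimensional spaces*, Math. Notes **46** (1989), 558–562.

[CN] A. Chigogidze and A. Nagórko, *Near-homeomorphisms of Nöbeling manifolds*, arXiv:0706.2773.

[DM] J. Dugundji and E. Michael, *On local and uniformly local topological properties*, Proc. Amer. Math. Soc. **7** (1956), 304–307.

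[Dr] A. N. Dranishnikov, *Universal Menger compacta and universal mappings*, Math. USSR-Sb. **57** (1987), 131–149.

[Gu] V. Gutev, *Constructing selections stepwise over skeletons of nerves of covers*, arXiv:1809.07745.

[Ke] J. L. Kelley, *General Topology*, Van Nostrand, 1955.

[Le] M. Levin, *Characterizing Nöbeling spaces*, arXiv:math/0602361.

[Mi] E. Michael, *Continuous selections II*, Ann. of Math. **64** (1956), 562–580.

[Ng] A. Nagórko, *Characterization and topological rigidity of Nöbeling manifolds*, Mem. Amer. Math. Soc. **223** (2013), no. 1048.

[SB] E. V. Shchepin and N. B. Brodsky, *Selections of filtered multivalued mappings*, Proc. Steklov Inst. Math. **212** (1996), 209–229.

[Tor] H. Toruńczyk, *Characterizing Hilbert space topology*, Fund. Math. **111** (1981), 247–262.

[vM] J. van Mill, *Infinite-Dimensional Topology: Prerequisites and Introduction*, North-Holland, 1989.
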